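\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Transversals of all partitions]{The Order of Magnitude in Sterboul's Problem on Transversals of Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of $k$-subsets of an $n$-set is said to be tight if it contains a transversal of every partition of that set into $k$ non-empty classes. In 1973 Sterboul asked for the least size $f(n,k)$ of such a family. Bujt\'as and Tuza found it asymptotically for $k=o(n^{1/3})$.

We determine the order of magnitude of $f(n,k)$ for all $2\le k\le n-2$. With $r=n-k$ and $\lambda=\log_2(\ln n/\ln r)$, it is $\min\{1,(1+\lambda)/r\}\binom nk$. We also obtain asymptotic formulae at both ends of the range: $f(n,k)\sim\frac2n\binom nk$ whenever $k=o(n)$, and $f(n,k)\sim\min\{1,\lambda/r\}\binom nk$ whenever $r=n^{o(1)}$. The last section lists some questions that remain open.
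\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Many questions in extremal set theory come from asking what a basic property of graphs should mean for hypergraphs. Connectedness is a good example. A graph is connected when every partition of its vertices into two classes is crossed by an edge. Accordingly, a family of $k$-subsets of $[n]=\{1,\ldots,n\}$ is called \emph{tight} if, for every partition of $[n]$ into $k$ non-empty classes, some member of the family is a transversal, that is, has one point in each class.

The problem considered here is the following: \emph{find the least size $f(n,k)$ of a tight family of $k$-subsets of $[n]$}. It was raised by Sterboul \cite{St} in 1973, and again, independently, by Arocha, Bracho and Neumann-Lara \cite{ABN} and by Voloshin \cite{Vo}. We assume that $2\le k\le n-2$, the other cases being trivial, and we write
\[
r=n-k,\qquad \varphi(n,k)=f(n,k)\Big/\binom nk .
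\]

The classical lower bound is
\begin{equation}\label{classical}
\varphi(n,k)\ge\frac{2}{r+2}.
\end{equation}
Trees attain it for $k=2$. It is also attained, up to rounding, for $k=3$, where $f(n,3)=\lceil n(n-2)/3\rceil$; see \cite{AT,DLRZ}, and also \cite{GK}. For larger $k$ the strongest published result known to us is the following.

\begin{thm}[Bujt\'as and Tuza \cite{BT}]\label{bt}
If $k=o(n^{1/3})$, then $\varphi(n,k)=(2+o(1))/n$.
\end{thm}

The same authors showed that $\binom n2-f(n,n-2)$ is the largest number of edges in an $n$-vertex graph of girth at least $5$. So an exact formula for all $n$ and $k$ is not to be expected, and \eqref{classical} is not always asymptotically sharp. A version of the problem with a third parameter is studied in \cite{BT2}.

Our purpose is to describe $f(n,k)$ over the whole range of $k$. The answer depends on
\[
\lambda=\log_2\frac{\ln n}{\ln r},
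\]
which is positive since $n>r$.

\begin{thm}\label{order}
There are absolute constants $c,C>0$ such that, for all $2\le k\le n-2$,
\[
c\min\Bigl\{1,\frac{1+\lambda}{r}\Bigr\}\le\varphi(n,k)\le C\min\Bigl\{1,\frac{1+\lambda}{r}\Bigr\}.
\]
\end{thm}

The next two results give the leading constant. The first extends Theorem~\ref{bt} to all sublinear $k$, and the second covers the opposite end.

\begin{thm}\label{smallk}
If $k=o(n)$, then $\varphi(n,k)=(2+o(1))/n$.
\end{thm}

\begin{thm}\label{largek}
If $r=n^{o(1)}$, that is, if $\lambda\to\infty$, then $\varphi(n,k)=(1+o(1))\min\{1,\lambda/r\}$.
\end{thm}

When both $k/n$ and $\ln r/\ln n$ are bounded away from zero, Theorem~\ref{order} gives $\varphi(n,k)=\Theta(1/r)$, but we have not determined the leading constant. The following is immediate from Theorems~\ref{order} and~\ref{largek}.

\begin{cor}
Let $n\to\infty$ and let $k=k(n)$.
\begin{enumerate}
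\item The bound \eqref{classical} is sharp up to a constant factor if and only if $\ln r/\ln n$ is bounded away from zero.
\item If $r/\log_2\ln n\to\alpha\in[0,\infty]$, then $\varphi(n,k)\to\min\{1,1/\alpha\}$.
\end{enumerate}
\end{cor}

To see the difficulty for large $k$, pass to complements. A tight family becomes a family of $r$-sets with a member inside every $(r+1)$-set, that is, a Tur\'an $(n,r+1,r)$-system. Only recently did Pikhurko \cite{Pi} prove that such systems always exist with density $O(1/r)$, disproving a conjecture of de Caen; the constant was improved in \cite{GKPW}. A Tur\'an system takes care only of the partitions with one non-singleton class, while we have to deal with all partitions. We use Pikhurko's recursion, which he traces to constructions of covering codes such as \cite{CEK}.

The proof of the upper bounds has the following parts.
\begin{enumerate}
\item A connectivity argument reduces the problem to partitions in which the non-singleton classes, other than the largest, are small (Section~\ref{sec:reduction}).
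\item For these partitions, the recursion allows us to ignore a small proportion of exceptional sets (Section~\ref{sec:guards}).
\item Families with few exceptional sets come from a random construction in general (Section~\ref{sec:order}), and from two linear equations over a prime field when $k=o(n)$ (Section~\ref{sec:small}).
\end{enumerate}

The \emph{density} of a family of $r$-subsets of $[n]$ is its size divided by $\binom nr$. We write $X-x$ for $X\setminus\{x\}$. Besides Hall's marriage theorem and the fact that the ratio of consecutive primes tends to $1$, we need three standard results.
\begin{itemize}
\item A binomial variable with mean $M$ is at most $M-a$ with probability at most $\exp(-a^2/2M)$. For a uniformly random $r$-subset $A$ of $[n]$ and a fixed set $B$, the number $|A\cap B|$ differs from its mean by more than $a$ with probability at most $2\exp(-2a^2/r)$. See \cite{Ho}.
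\item A subgraph of a hypercube with $v$ vertices has at most $\frac v2\log_2v$ edges \cite{Ha}.
\item (Cauchy--Davenport.) Non-empty subsets $S,T$ of a finite vector space over the prime field $\Fp$ satisfy $|S+T|\ge\min\{p,|S|+|T|-1\}$. In this generality the inequality follows from Kneser's theorem; see \cite[Chapter 5]{TV}.
\end{itemize}

\section{The lower bounds}

\subsection{General observations}

A \emph{box} $(W;P_0,\ldots,P_j)$, where $j\ge0$, consists of pairwise disjoint subsets of $[n]$ such that
\[
|P_0|\ge\cdots\ge|P_j|\ge2,\qquad |W|+\sum_{i=0}^j(|P_i|-1)=r.
\]
We call $W$ the \emph{stem} and the $P_i$ the \emph{classes}. The \emph{members} of the box are the $r$-sets $W\cup\bigcup_i(P_i-x_i)$, where $x_i\in P_i$. Their number $\prod_i|P_i|$ is the \emph{volume}. The \emph{weight} is $|P_1|+\cdots+|P_j|$; the largest class is not counted.

A family of $r$-sets \emph{meets} a box if it contains one of its members. It is \emph{$w$-blocking} if it meets every box whose stem has at most $w$ points. The boxes with empty stem are exactly the lists of non-singleton classes of partitions of $[n]$ into $k$ classes, and their members are the complements of the transversals. Hence \emph{$\varphi(n,k)$ is the least density of a $0$-blocking family}. Non-empty stems will be needed when $n$ is very large compared with $r$.

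\begin{lem}\label{count}
There are at most $\binom nr n^{w+2m+1}$ boxes of weight $m$ whose stem has at most $w$ points.
\end{lem}

\begin{proof}
A box is determined by one member $A$, the point of $P_0\setminus A$, the stem, and the classes $P_1,\ldots,P_j$. The stem is one of at most $(r+1)^w\le n^w$ subsets of $A$. The classes are given by a list of $m$ pairs, each consisting of a point and an index.
\end{proof}

For completeness we recall the proof of \eqref{classical}. Let $\F$ be $0$-blocking and let $Z$ be an $(r+2)$-set. Join $x,y\in Z$ if $Z-x-y\in\F$. Every division of $Z$ into two non-empty parts extends by singletons to a partition of $[n]$ into $k$ classes, so this graph is connected. Thus $\F$ contains at least $r+1$ of the $\binom{r+2}2$ subsets of $Z$ of size $r$. Now average over $Z$.

\subsection{Partitions with several pairs}

The second bound comes from the counting argument behind Erd\H os's theorem on complete multipartite hypergraphs \cite{Er}.

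\begin{prop}\label{lower}
Let $\lambda\ge32$ and $t=\lambda-2\log_2\lambda-3$. Then
\[
\varphi(n,k)\ge(1-2^{-\lambda})\min\Bigl\{1,\frac t{r+1}\Bigr\}.
\]
\end{prop}

\begin{proof}
Note that $r\le\sqrt n$ and $k\ge n/2$. Let $\F$ be $0$-blocking. For an $(r+1)$-set $X$ put $D(X)=\{y\in X: X-y\in\F\}$. This set is non-empty, and the density of $\F$ is the average of $|D(X)|/(r+1)$. So it suffices to show that the sets $X$ with $|D(X)|\le\min\{t,r\}$ form a proportion at most $2^{-\lambda}$.

Fix $d$ with $1\le d\le\min\{t,r\}$, and a set $T$ of size $r+1-d$. Call a $d$-tuple \emph{good} if its entries form a $d$-set $Y$ disjoint from $T$ with $D(T\cup Y)=Y$. Let $\alpha$ be the proportion of good tuples in $[n]^d$. Choose points $x_i^0,x_i^1$ ($1\le i\le d$) independently and uniformly. By $d$ applications of the Cauchy--Schwarz inequality, all $2^d$ tuples $(x_1^{h_1},\ldots,x_d^{h_d})$ are good with probability at least $\alpha^{2^d}$.

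If this happens and $x_i^0\ne x_i^1$ for every $i$, then $T$ and the pairs $\{x_i^0,x_i^1\}$ are disjoint, and they extend by singletons to a partition into $k$ classes. The complement of any transversal has the form $(T\cup Y)-z$, where $z\in T$ and $D(T\cup Y)=Y$. No such set is in $\F$, a contradiction. Therefore $\alpha^{2^d}\le d/n\le n^{-1/2}$. Since $n=r^{2^\lambda}$ and $d\le t$, we get $\alpha\le r^{-4\lambda^2}$.

Now sum over $T$. As $\binom n{r+1}\binom{r+1}d=\binom n{r+1-d}\binom{k-1+d}d$, the proportion of sets $X$ with $|D(X)|=d$ is at most
\[
r^{-4\lambda^2}\,\frac{n^d}{d!}\,\frac{\binom n{r+1-d}}{\binom n{r+1}}
\le r^{-4\lambda^2}\binom{r+1}d\Bigl(\frac nk\Bigr)^d
\le r^{3d-4\lambda^2}\le2^{-\lambda^2}.
\]
There are at most $\lambda$ values of $d$, and $\lambda2^{-\lambda^2}\le2^{-\lambda}$.
\end{proof}

\section{The reduction to light boxes}\label{sec:reduction}

From now on $\eps\in(0,1/100)$ is fixed, and $r$ is assumed to be sufficiently large in terms of $\eps$ unless we say otherwise. Put
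\[
u=r^{1/1000},\qquad \mu=u^{10}=r^{1/100}.
\]
We call $n$ \emph{moderate} if $r<n\le\exp(u)$. Given $w$, a box is \emph{light} if its stem has at most $w$ points and its weight is at most $\mu$.

The next proof uses a graph whose edges record the ways of completing a transversal of all but two classes. If a partition has no transversal in the family, then each of the two remaining classes is a union of components. Graphs of this kind appear in \cite{ABN}; their unions over a class are used, for orbits of permutation groups, by Ara\'ujo and Cameron \cite[Section 5.2]{AC}. For us the point is that, once the light boxes are met, all components are large, so that few unions of components exist.

\begin{prop}\label{reduction}
Let $n$ be moderate and $w\le(1-\eps)r$. A family $\F$ that meets every light box can be made $w$-blocking by increasing its density by at most $2(w+1)/(ur)$.
\end{prop}

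\begin{proof}
Add each $r$-set independently with probability $(w+1)/(ur)$. We show that the expected number of boxes with $|W|\le w$ that are still not met is at most $\binom nr/(ur)$. Adding one member of each of them then completes the proof. So consider such a box, not met by $\F$. It has weight $m>\mu$.

\medskip\noindent\emph{Case 1: the volume is at least $rmu^3$.}
The random sets miss the box with probability at most $\exp(-(w+1)mu^2)$. By Lemma~\ref{count} there are at most $\binom nr\exp(3(w+1)mu)$ boxes of weight $m$ to consider. So this case contributes at most $\binom nr\sum_{m>\mu}\exp(-m)$.

\medskip\noindent\emph{Case 2: the volume is less than $rmu^3$.}
Since $m\le2r$, the volume is at most $r^3$, and so there are at most $3\log_2r$ classes. Hence $|P_0|\ge\eps r/(3\log_2r)$ and $|P_1|\ge m/(3\log_2r)$, and therefore
\[
\sum_{i\ge2}|P_i|\le\prod_{i\ge2}|P_i|\le u^4 .
\]
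It follows that $b:=|P_1|\ge\mu/2$ and $|P_0|\ge\eps r/3$. The random sets miss the box with probability at most $\exp(-\eps(w+1)b/(3u))$.

Put $U=P_0\cup P_1$. Counting as in Lemma~\ref{count}, the number of possibilities for $(W,U,P_2,\ldots,P_j)$ is at most
\[
\binom nr n^{w+2u^4+3}\le\binom nr\exp\bigl(3(w+1)u^5\bigr).
\]
Fix one of them. Join distinct points $x,y\in U$ if
\[
W\cup(U-x-y)\cup\bigcup_{i\ge2}(P_i-x_i)\in\F
\]
for some choice of points $x_i\in P_i$. As $\F$ does not meet the box, $P_1$ is a union of components of this graph.

Every component $Q$ has more than $\mu/2$ points. Otherwise consider the box with stem $W$ and classes $U\setminus Q,Q,P_2,\ldots,P_j$, where $Q$ is omitted if it is a singleton. This box is light, so $\F$ meets it, and we obtain an edge leaving $Q$.

Thus there are at most $n^{2b/\mu}\le\exp(2b/u^9)$ choices for $P_1$ of size $b$. Since $b\ge u^{10}/2$,
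\[
3(w+1)u^5+\frac{2b}{u^9}-\frac{\eps(w+1)b}{3u}\le-\frac b{u^2}.
\]
So this case contributes at most $\binom nr\sum_{b\ge\mu/2}\exp(-b/u^2)$.

\medskip
For large $r$ the two contributions add up to less than $\binom nr/(ur)$.
\end{proof}

\section{The recursion}\label{sec:guards}

\subsection{Frames and guards}

Let $B$ be a set and let $s\le|B|$. An \emph{$s$-frame} in $B$ is a list $(W;\Gamma;P_1,\ldots,P_j)$ of pairwise disjoint subsets of $B$, where $j\ge0$, such that
\[
|W|\le w,\qquad |P_i|\ge2,\qquad\sum_i|P_i|\le\mu,\qquad |W|+|\Gamma|+\sum_i(|P_i|-1)=s.
\]
Its \emph{classes} are the $P_i$, and its \emph{vertices} are the $s$-sets $W\cup\Gamma\cup\bigcup_i(P_i-x_i)$, where $x_i\in P_i$.

Let $\G$ be a family of $(s-1)$-subsets of $B$. A point $y$ of an $s$-set $Y$ is an \emph{exit} of $Y$ if $Y-y\in\G$. Let $\E$ be a family of $s$-subsets of $B$, thought of as exceptional. The pair $(\G,\E)$ is a \emph{guard} if every $s$-frame has a vertex that belongs to $\E$ or has an exit in $\Gamma$. A \emph{$(\rho,\eta)$-guard for $(B,s)$} is a random guard such that each $(s-1)$-set lies in $\G$ with probability at most $\rho$, and each $s$-set lies in $\E$ with probability at most $\eta$.

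\subsection{Combining guards}

We now adapt the recursion of \cite{Pi}. The ground set is cut into blocks, and a block is used only when all the earlier ones have failed.

Let $L=\lceil\ln r\rceil$, $\delta_1=1-\eps$, and $\delta_\ell=\eps/(2\ell^2)$ for $2\le\ell\le L$. Partition $[n]$ into blocks $B_1,\ldots,B_{L+1}$ with $|B_\ell|=\lfloor\delta_\ell n\rfloor$ for $\ell\le L$. Then $|B_{L+1}|\ge\eps n/2$. An integer $s\le|B_\ell|$ is \emph{admissible for $\ell$} if it differs from $r|B_\ell|/n$ by at most $r^{2/3}$. For $\ell\le L$ an admissible $s$ equals $(1+o(1))\delta_\ell r$ as $r\to\infty$, uniformly in $\ell$ and $n$. In particular $r^{1/2}\le s\le r$.

\begin{prop}\label{recursion}
Let $w\le r^{1/5}$ and $\eta_1\le\eps^2$. Suppose that, for all admissible $s$, there is a $(d_1/s,\eta_1)$-guard for $(B_1,s)$ and a $(d/s,\eps^2)$-guard for $(B_\ell,s)$, $2\le\ell\le L$. Then some family of density at most
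\[
\frac{(1+2\eps)d_1+9\eta_1d/\eps}{r}+\frac2{r^2}
\]
meets every light box.
\end{prop}

\begin{proof}
Choose all the guards independently. Let $\G_\ell$ and $\E_\ell$ be the unions, over admissible $s$, of the families chosen in $B_\ell$. For an $r$-set $A$ write $A_\ell=A\cap B_\ell$. Put $A$ in $\F$ if one of the following holds:
\begin{enumerate}
\item[(a)] for some $\ell\le L+1$, the size $|A_\ell|$ is not admissible for $\ell$;
\item[(b)] $A_\ell\in\E_\ell$ for every $\ell\le L$;
\item[(c)] for some $\ell\le L$ we have $A_\ell\in\G_\ell$, and $A_i\in\E_i$ for all $i<\ell$.
\end{enumerate}
The sets in (a) have density at most $2(L+1)\exp(-2r^{1/3})\le r^{-2}$. Those in (b) have expected density at most $\eps^{2L}\le r^{-2}$. Those in (c) have expected density at most
\[
\frac{1+o(1)}r\Bigl(\frac{d_1}{1-\eps}+\frac{\eta_1d}{\eps}\sum_{\ell\ge2}2\ell^2\eps^{2(\ell-2)}\Bigr)
\le\frac{(1+2\eps)d_1+9\eta_1d/\eps}{r}.
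\]

It remains to show that $\F$ always meets every light box $(W;P_0,\ldots,P_j)$. We may assume that no member satisfies (a). Then each member has more than $w+\mu$ points in $B_{L+1}$, and so $P_0$ meets $B_{L+1}$.

Say that a class \emph{ends at $\ell$} if $B_\ell$ is the last block that it meets. Call a member \emph{standard} if the point omitted from each class lies in the block where that class ends. For $\ell\le L$ define a frame in $B_\ell$ as follows. Its first entry is $W\cap B_\ell$. Its second entry $\Gamma_\ell$ consists of the points of $B_\ell$ in classes that end after $\ell$. Its classes are the sets $P_i\cap B_\ell$ of size at least $2$ for which $P_i$ ends at $\ell$. These have total size at most $\mu$, because $P_0$ ends at $L+1$.

The vertices of this frame are exactly the sets $A_\ell$ with $A$ standard, so their size is admissible. Moreover, vertices for different $\ell$ can be prescribed independently. Choose a standard member $A$ such that, for every $\ell\le L$, the vertex $A_\ell$ lies in $\E_\ell$ or has an exit in $\Gamma_\ell$.

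If $A$ satisfies (b), we are done. Otherwise let $\ell$ be least with $A_\ell\notin\E_\ell$, and let $y\in\Gamma_\ell$ be an exit of $A_\ell$. The point $x$ that $A$ omits from the class of $y$ lies in a later block. Hence the member $(A-y)\cup\{x\}$ satisfies (c).
\end{proof}

\section{The order of magnitude}\label{sec:order}

\subsection{Two lemmas on sparse graphs}

Let $\HH$ be a family of $(s-1)$-sets. The \emph{$\HH$-graph} of an $s$-frame joins two vertices if their intersection lies in $\HH$. Such vertices differ in just one class, called the \emph{direction} of the edge, and their intersection determines them. The degree of a vertex is the number of its exits, with respect to $\HH$, that lie in classes. In particular it is at most $\mu$.

A subgraph \emph{moves} a point if that point lies in some of its vertices but not in all. Call an $s$-set $Y$ \emph{$K$-crowded} for $\HH$ if it is a vertex of a connected subgraph, in the $\HH$-graph of some frame, that has $e\ge1$ edges and moves at most $e/(40K)$ points.

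\begin{lem}\label{crowded}
Suppose that the ground set has at most $r^K$ points, where $K\ge1$, and that each $(s-1)$-set is put in $\HH$ independently with probability $\sigma\le r^{-1/8}$. Then a given $s$-set $Y$ is $K$-crowded with probability at most $1/r$.
\end{lem}

\begin{proof}
Consider a possible subgraph through $Y$ that has $e$ edges and moves $m$ points, so that $2\le m\le\mu$. The moved points and their division into classes can be chosen in at most $(r^K\mu)^m\le r^{2Km}$ ways. Together with $Y$, they determine a graph of maximum degree at most $\mu$ that contains all the possible edges. A connected subgraph through $Y$ with $e$ edges is traced by a walk of length $2e$ from $Y$, so there are at most $\mu^{2e}$ of them. Each is present with probability $\sigma^e$, and $\mu^2\sigma\le r^{-1/10}$. The required probability is therefore at most
\[
\sum_{2\le m\le\mu}\ \sum_{e\ge40Km}r^{2Km-e/10}\le\mu\sum_{e\ge80}r^{-e/20}\le\frac1r.\qedhere
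\]
\end{proof}

\begin{lem}\label{cube}
Let $a\ge1$, and let $\Delta$ be a subgraph of a hypercube, with $v$ vertices. Suppose that every connected subgraph of $\Delta$ whose edges use $j\ge1$ directions has fewer than $aj$ edges. Then $\Delta$ has at most $v(3+\frac12\log_2a)$ edges.
\end{lem}

\begin{proof}
Any set of at least two vertices can be split into two non-empty parts so that the edges between them form a matching of size less than $a$. This is clear if the set induces a disconnected graph. Otherwise some direction is used at least once but fewer than $a$ times, and we split according to that coordinate.

Split repeatedly, leaving a part alone once it has at most $a$ vertices. At each split, share the cut edges equally among the vertices of the smaller part. If that part has $b$ vertices, each receives at most $\min\{1,a/b\}$. For a given vertex the successive values of $b$ decrease by a factor of at least $2$, and only the last can be at most $a$. So each vertex receives at most $3$ in all. The final parts contain at most $\frac v2\log_2a$ edges altogether.
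\end{proof}

\subsection{A random guard}

We intersect two random families. One sees the points only through a polynomial number of marks, and it controls all classes except pairs of points with equal marks. The other controls those pairs.

\begin{prop}\label{randomguard}
There is $C_1=C_1(\eps)$ with the following property. Let $n$ be moderate, $w\le r^{1/5}$, $B\subseteq[n]$, and $r^{1/2}\le s\le\min\{r,|B|\}$. Then there is a $(d/s,\eps^2)$-guard for $(B,s)$, where $d=(1+\eps)(w+\lambda)+C_1$.
\end{prop}

\begin{proof}
Choose $C_1\ge655(1+\eps)$ with $\exp(-\eps^2C_1/8)\le\eps^2/2$. For large $r$ we have $d\le r^{1/4}$, so $\sigma:=\sqrt{d/s}\le r^{-1/8}$. Make three independent random choices:
\begin{itemize}
\item a uniformly random map $\chi:B\to[r^4]$, whose values we call \emph{marks};
\item a family $\HH_1$ of $(s-1)$-subsets of $[r^4]$, each taken independently with probability $\sigma$;
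\item a family $\HH_2$ of $(s-1)$-subsets of $B$, chosen in the same way.
\end{itemize}
Let $\G=\{A\in\HH_2:\chi(A)\in\HH_1\}$. Put an $s$-set $Y$ in $\E$ if $\chi$ is not injective on $Y$, or $\chi(Y)$ is $4$-crowded for $\HH_1$, or $Y$ is $2^\lambda$-crowded for $\HH_2$, or $Y$ has fewer than $w+\lambda+655$ exits.

Since $n=r^{2^\lambda}$, Lemma~\ref{crowded} shows that the first three events have total probability at most $r^{-2}+2/r$. When $\chi$ is injective on $Y$, the number of exits is binomial with mean $d\ge(1+\eps)(w+\lambda+655)$. So it is too small with probability at most $\exp(-\eps^2d/8)\le\eps^2/2$. Hence $Y\in\E$ with probability at most $\eps^2$. Also each $(s-1)$-set lies in $\G$ with probability at most $\sigma^2=d/s$.

Now take a frame with $V$ vertices, none of them in $\E$. Any two points of the frame lie in a common vertex unless they form a class. So two points with the same mark form a class; call it a \emph{twin class}. We count the edges of the $\G$-graph in two groups.

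First fix the omitted points in the twin classes, and let the others vary. The marks of the remaining points are distinct, so $\chi$ embeds the resulting graph in the $\HH_1$-graph of a frame in $[r^4]$. A component with $v$ vertices moves at most $2(v-1)$ points, as one sees from a spanning tree. As no image of a vertex is $4$-crowded, the component has at most $320v$ edges. Thus at most $320V$ edges have a direction that is not a twin class.

Next fix the omitted points in the other classes. We obtain a subgraph of a hypercube, all of whose edges belong to the $\HH_2$-graph. A connected subgraph using $j\ge1$ directions moves $2j$ points, and so has fewer than $80\cdot2^\lambda j$ edges. By Lemma~\ref{cube}, at most $V(7+\lambda/2)$ edges have a twin class as direction.

Some vertex therefore has degree at most $\lambda+654$. It has at most $w$ exits in $W$, and at least $w+\lambda+655$ exits altogether. So it has an exit in $\Gamma$, and $(\G,\E)$ is a guard.
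\end{proof}

\begin{prop}\label{moderate}
There is $C_2=C_2(\eps)$ such that, for moderate $n$ and every integer $w\ge0$, there is a $w$-blocking family of density at most $\bigl((1+15\eps)(w+\lambda)+C_2\bigr)/r$.
\end{prop}

\begin{proof}
Suppose first that $w\le r^{1/5}$. Propositions~\ref{randomguard} and~\ref{recursion}, with $d_1=d$ and $\eta_1=\eps^2$, give a family of density at most $(1+11\eps)d/r+2/r^2$ that meets every light box. Now apply Proposition~\ref{reduction}.

Suppose next that $w>r^{1/5}$. If $(1+3\eps)w\ge r$, take all $r$-sets. Otherwise $w\le(1-\eps)r$, and we choose each $r$-set independently with probability $(1+3\eps)w/r$. Whenever an $(r+1)$-set contains at most $w+\mu$ chosen sets, add all its $r$-subsets. Since $\mu\le\eps w$, a given $r$-set is added with probability at most $n\exp(-\eps^2w)\le r^{-2}$.

The resulting family meets every light box. Indeed, the $(r+1)$-set $W\cup P_0\cup\bigcup_{i\ge1}(P_i-x_i)$ has at most $w+\mu$ points outside $P_0$, so deleting a suitable point of $P_0$ gives a set of the family. Apply Proposition~\ref{reduction} once more.
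\end{proof}

\subsection{Large ground sets}

\begin{thm}\label{upper}
There is $C_3=C_3(\eps)$ such that, for all $2\le k\le n-2$, with no restriction on $r$,
\[
\varphi(n,k)\le\frac{(1+17\eps)\lambda+C_3}{r}.
\]
\end{thm}

\begin{proof}
Bounded values of $r$ are absorbed in $C_3$, and moderate $n$ is covered by Proposition~\ref{moderate}. So let $r$ be large and $n>\exp(u)$. Let $w\ge4$ be the least integer with
\[
2^{w-1}\ge4w(w+1)\ln n.
\]
The same inequality then holds for all larger integers. We have $w=(1+o(1))\log_2\ln n$ and $\ln r<1000\ln\ln n$, so $w\le(1+\eps)\lambda$. We may assume that $w<r$, since otherwise the claimed bound exceeds $1$. Consider a box $(\emptyset;P_0,\ldots,P_j)$ of weight $m$.

\medskip\noindent\emph{Case 1: $j\ge w$.}
The volume is at least
\[
\frac r{j+1}\cdot\frac mj\cdot2^{j-1}\ge4rm\ln n.
\]
Choose each $r$-set independently with probability $1/r$. By Lemma~\ref{count}, the expected number of these boxes that are missed is at most $\binom nr\sum_{m\ge2}n^{1-2m}\le\binom nr/r$. So some family of density at most $2/r$ meets them all.

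\medskip\noindent\emph{Case 2: $j<w$.}
The number $r^4$ is moderate, and the corresponding value of $\lambda$ is $2$. Let $\F_0$ be a $w$-blocking family of $r$-subsets of $[r^4]$, as in Proposition~\ref{moderate}. For a uniformly random map $\chi:[n]\to[r^4]$, let $\F$ consist of the $r$-sets $A$ such that $\chi$ is not injective on $A$, or $\chi(A)\in\F_0$. The expected density of $\F$ exceeds the density of $\F_0$ by at most $r^{-2}$.

We check that $\F$ meets the box, whatever $\chi$ is. We may assume that $\chi$ is injective on every member. As before, two points of the box with the same image then form a twin class. Not all classes are twins, since otherwise $r=j+1\le w$. Form a box in $[r^4]$ whose stem consists of the images of the twin classes, and whose classes are the images of the other classes. Its stem has at most $w$ points, so it has a member in $\F_0$. That member is $\chi(A)$ for some member $A$ of the original box, and $A\in\F$.

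\medskip
The union of the two families is $0$-blocking. For a suitable $\chi$ its density is at most $\bigl((1+15\eps)(w+2)+C_2+3\bigr)/r$, which gives the result.
\end{proof}

\subsection{Completion of the proofs of Theorems \ref{order} and \ref{largek}}

Both upper bounds follow from Theorem~\ref{upper} and the inequality $\varphi\le1$, as $\eps$ can be taken arbitrarily small.

The lower bound in Theorem~\ref{order} follows from \eqref{classical} when $\lambda<32$. When $\lambda\ge32$ it follows from Proposition~\ref{lower}, where $t\ge\lambda/2$.

Finally let $\lambda\to\infty$, so that $t\sim\lambda$. If $r+1\le t$, then Proposition~\ref{lower} gives $\varphi\ge1-o(1)$. Otherwise $r\to\infty$, and it gives $\varphi\ge(1-o(1))\lambda/r$. This proves Theorem~\ref{largek}.

\section{The case $k=o(n)$}\label{sec:small}

Here we need a guard in which an $s$-set has only two exits on average. We define it by two linear equations. Families given by a congruence on a sum of labels are classical \cite{GS}, and were used for tight families in \cite{ABN,BT}. The main task is to show that few frames keep all their exits inside their classes.

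\subsection{Some results on sumsets}

\begin{lem}\label{sumset}
Let $S,T$ be subsets of a finite vector space over $\Fp$, with $|S|,|T|\ge2$ and $|S+T|<p$. Let $\tau$ be the dimension of the span of $(S-S)\cup(T-T)$. Then $|S+T|\ge|S|+|T|-2+\tau$.
\end{lem}

\begin{proof}
All sumsets below have fewer than $p$ elements, so the Cauchy--Davenport inequality applies without the minimum. Take a non-zero $g\in T-T$; by a \emph{line} we mean a coset of $\langle g\rangle$. Suppose that $S$ meets $\alpha$ lines. Split $T$ into non-empty parts $T_1,\ldots,T_\beta$ according to the cosets of the span of $(S-S)\cup\{g\}$, with $g\in T_1-T_1$. Then $\tau\le\alpha+\beta-1$. The sets $S+T_i$ are disjoint, and $|S+T_i|\ge|T_i|+1$. So it is enough to prove that
\[
|S+T_1|\ge|S|+|T_1|+\alpha-2.
\]

Split $T_1$ along lines into non-empty parts $Q_0,\ldots,Q_h$, with $|Q_0|\ge2$. The set $S+Q_0$ meets exactly $\alpha$ lines. Applying Cauchy--Davenport in each of them gives
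\[
|S+Q_0|\ge|S|+\alpha(|Q_0|-1)\ge|S|+|Q_0|+\alpha-2.
\]
For $I\subseteq\{1,\ldots,h\}$, Cauchy--Davenport in the quotient by $\langle g\rangle$ shows that $S+(Q_0\cup\bigcup_{i\in I}Q_i)$ meets at least $\alpha+|I|$ lines. By Hall's theorem there are $h$ distinct lines, all disjoint from $S+Q_0$, the $i$th of which meets $S+Q_i$. That line contains at least $|Q_i|$ points of $S+T_1$. Adding these contributions gives the required inequality.
\end{proof}

\begin{lem}\label{rank}
Let $P_1,\ldots,P_j$ be disjoint sets of size at least $2$, where $j\ge2$, and let their union $P$ have size $m<p$. For each transversal $R$ of $P_1,\ldots,P_j$ choose a point $y(R)\in P\setminus R$. Let $c\in\Fp$. If the system
\[
a(y(R))+\sum_{x\in R}a(x)=c\qquad\text{for all }R
\]
has an injective solution $a:P\to\Fp$, then it has rank at least $m-j$.
\end{lem}

\begin{proof}
Let $b_1,\ldots,b_t$ be a basis of the solutions of the homogeneous system. We must show that $t\le j$. The map $v(x)=(a(x),b_1(x),\ldots,b_t(x))$ is injective, and
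\begin{equation}\label{vector}
v(y(R))+\sum_{x\in R}v(x)=(c,0,\ldots,0).
\end{equation}
Let $\Lambda$ be the span of the differences $v(x)-v(x')$ with $x,x'$ in a common class, and let $\tau=\dim\Lambda$. Let $z$ be the number of classes that contain no point $y(R)$.

Put $\Sigma=v(P_1)+\cdots+v(P_j)$. By \eqref{vector}, $|\Sigma|\le m-2z$. By Cauchy--Davenport, $v(P_2)+\cdots+v(P_j)$ has at least $m-|P_1|-j+2$ elements. So Lemma~\ref{sumset} gives $|\Sigma|\ge m-j+\tau$. Hence $\tau+2z\le j$.

Let $\pi$ delete the first coordinate. The vectors $\pi(v(x))$ span $\Fp^t$. Modulo $\pi(\Lambda)$, all points of $P_i$ have the same image $\xi_i$. By \eqref{vector}, the $j-z$ classes that contain a point $y(R)$ all have the image $\xi=-\sum_i\xi_i$. Thus $(j-z+1)\xi$ lies in the span of the images of the other $z$ classes. As $0<j-z+1<p$, so does $\xi$. Therefore $t\le\tau+z\le j$.
\end{proof}

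\subsection{An algebraic guard}

\begin{prop}\label{sumguard}
For every $\eta\in(0,1)$ there is $\theta>0$ such that the following holds for $w=0$ and all sufficiently large $r$. If $s\ge r/2$ and $s\le|B|\le(1+\theta)s$, then there is a $(2/s,3\eta)$-guard for $(B,s)$.
\end{prop}

\begin{proof}
The constant $\theta\le1$ will be chosen at the end. Take a prime $p$ with $|B|\le p\le(1+2\theta)s$, and note that $\mu\le p^{1/50}$. For $h=0,1$ choose an injection $a_h:B\to\Fp$ and an element $c_h\in\Fp$, all uniformly and independently. Let $\G_h$ consist of the $(s-1)$-sets $A$ with $\sum_{x\in A}a_h(x)=c_h$, and put $\G=\G_0\cup\G_1$. A given set lies in $\G$ with probability at most $2/p\le2/s$.

An $s$-set has at most one exit with respect to $\G_h$, and it has none with probability $1-s/p\le2\theta$. Independently of the choices above, \emph{select} each $s$-set with probability $\eta$. Call a frame \emph{closed} if none of its vertices is selected and, for both values of $h$, every vertex has a $\G_h$-exit that lies in a class.

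Let $\E$ consist of the selected sets, the sets that lack an exit for $\G_0$ or for $\G_1$, and the vertices of closed frames. A frame with no vertex in $\E$ is not closed, so one of its vertices has an exit in $\Gamma$. Thus $(\G,\E)$ is a guard.

Fix an $s$-set $Y$. We bound the expected number of closed frames having $Y$ as a vertex. Such a frame has $j\ge1$ and is determined by its classes, each of which has exactly one point outside $Y$. Let the classes have sizes $m_1,\ldots,m_j$, with sum $m\le\mu$ and product $V$. Since $|B\setminus Y|\le\theta p$, the number of frames with these sizes is at most
\[
\frac{\theta^jp^m}{\prod_i(m_i-1)!}.
\]
Each is closed with probability at most $q^2\exp(-\eta V)$, where $q$ is the probability that every vertex has a $\G_0$-exit in $P=\bigcup_iP_i$.

To estimate $q$, put $c=\sum_{x\in\Gamma\cup P}a_0(x)-c_0$. This is independent of $a_0$, and we condition on its value. The event in question says that for every transversal $R$ of the classes there is $y\in P\setminus R$ with
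\begin{equation}\label{closed}
a_0(y)+\sum_{x\in R}a_0(x)=c.
\end{equation}
The restriction of $a_0$ to $P$ is a uniformly random injection. As $m^2\le p$, there are at least $p^m/2$ such injections.

\medskip\noindent\emph{Case $j=1$.}
Here \eqref{closed} splits $P$ into pairs with sum $c$. So $m$ is even and $q\le2(m-1)!!\,p^{-m/2}$. Since $((m-1)!!)^2\le m!$, these frames contribute at most $4\theta\sum_m m\exp(-\eta m)$.

\medskip\noindent\emph{Case $j\ge2$.}
There are at most $Vm$ equations of the form \eqref{closed}. By Lemma~\ref{rank}, the restriction of $a_0$ to $P$ satisfies $m-j$ independent ones. Hence $q\le2(Vm)^mp^{j-m}$, and the given sizes contribute at most
\begin{equation}\label{term}
4\theta\,(Vm)^{2m}p^{2j-m}\exp(-\eta V).
\end{equation}
Note that $2j\le m$. If $j>2m/5$, then $2^{2m/5}\le V\le2^m$, and \eqref{term} is at most
\[
4\theta\,(2^mm)^{2m}\exp(-\eta2^{2m/5}).
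\]
If $j\le2m/5$, we use $V^{2m}\exp(-\eta V)\le(2m/\eta)^{2m}$ and $m\le p^{1/50}$. For large $r$, this bounds \eqref{term} by
\[
4\theta\,\bigl(4m^4\eta^{-2}p^{-1/5}\bigr)^m\le4\theta\cdot4^{-m}.
\]
There are at most $2^m$ lists of sizes with sum $m$, and both bounds remain summable over $m$ after multiplication by $2^m$.

\medskip
So $Y$ is a vertex of a closed frame with probability at most $C(\eta)\theta$, where $C(\eta)$ depends only on $\eta$. Altogether $Y\in\E$ with probability at most $\eta+4\theta+C(\eta)\theta$. This is at most $3\eta$ when $\theta$ is small enough.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{smallk}}

Let $k=o(n)$. Then $r\sim n$, so eventually $n$ is moderate and $\lambda\le1$. Take $w=0$ and $d=1+\eps+C_1$. Proposition~\ref{randomguard} gives $(d/s,\eps^2)$-guards for the blocks $B_2,\ldots,B_L$.

Every $s$ admissible for the first block satisfies $s\ge r/2$ and $|B_1|=(1+o(1))s$. So Proposition~\ref{sumguard} gives $(2/s,\eta_1)$-guards for that block, with $\eta_1=\eps^2/d$. By Propositions~\ref{recursion} and~\ref{reduction},
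\[
\varphi(n,k)\le\frac{2(1+2\eps)+9\eps+o(1)}r .
\]
Since $\eps$ can be taken arbitrarily small, this and \eqref{classical} prove the theorem.

\section{Problems}

The first two questions concern the range in which we have only the order of magnitude. The proof of Proposition~\ref{sumguard} needs $k/n$ to be small, since otherwise a positive proportion of the sets lack an exit.

\begin{problem}
Is \eqref{classical} asymptotically sharp when $k=\lfloor\gamma n\rfloor$ for some fixed $\gamma\in(0,1)$? In particular, is $f(2k,k)\sim\frac2k\binom{2k}k$?
\end{problem}

\begin{problem}
Let $r=\lfloor n^\alpha\rfloor$, where $0<\alpha<1$. Does $r\varphi(n,k)$ converge, and if so, to what?
\end{problem}

By Proposition~\ref{lower} and Theorem~\ref{upper}, all the limit points are $(1+o(1))\log_2(1/\alpha)$ as $\alpha\to0$. The error terms in these two results do not match.

\begin{problem}
Is $r\varphi(n,k)=\lambda+O(1)$ whenever $\lambda\le r/2$?
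\end{problem}

Finally, all our families are obtained by random choices.

\begin{problem}
Construct explicit tight families whose size has the order given in Theorem~\ref{order}.
\end{problem}

\end{document}
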